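# (Meta) Turing Kernelization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Turing kernel is a polynomial-time algorithm that solves a parameterized problem by asking an oracle short questions. We prove a meta-theorem for Turing kernels. Let $\pi$ be a minor-monotone graph parameter defined as a minimum or a maximum in Counting Monadic Second Order Logic, and suppose that $\pi$ is unbounded on the grids of some fixed height. Then, on every proper minor-closed class and for every $\varepsilon>0$, comparing $\pi(G)$ with $k$ has a Turing kernel of size $O(k^{1+\varepsilon})$. No coverability, separability or finite integer index is needed. The unboundedness condition cannot be dropped unless $\mathsf P=\mathsf{NP}$. The proof rests on a new grid theorem: a minor-free graph with a set of $N$ vertices of sufficiently large constant connectivity has a grid minor of any prescribed height and of length $\Omega(N^{1-\varepsilon})$.

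## 1 Introduction

Bodlaender, Fomin, Lokshtanov, Penninkx, Saurabh and Thilikos [4] showed that small kernels on graphs of bounded genus follow from two general properties of a problem. One is logical: definability in Counting Monadic Second Order Logic (CMSO), or finite integer index. The other is combinatorial: (quasi-)coverability. Their method was later carried to classes excluding a minor [9] or a topological minor [19].

Many natural problems lie beyond all such theorems. The compendium of [4] ends with Longest Path and Longest Cycle, which are neither quasi-coverable nor of finite integer index. They have no polynomial kernel, even on planar graphs, unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$ [3]. We give a logical and a combinatorial condition under which problems of this kind can still be preprocessed to almost linear size.

**Turing kernelization.** Following [15], a *Turing kernel of size $f$* decides an instance $(G,k)$ in polynomial time, using queries of at most $f(k)$ bits to a fixed language.

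Jansen [17] found polynomial Turing kernels for Longest Path and Longest Cycle on planar graphs and some other classes. Jansen, Pilipczuk and Wrochna [18] extended the result for Longest Path to classes excluding a topological minor. On minor-free graphs their queries have $O(k^{24})$ vertices. These proofs depend on circumference bounds for 3-connected graphs, such as [7], so they apply when a long path or cycle settles the instance.

**Counting Monadic Second Order Logic.** Let $\psi$ be a CMSO formula whose free variable $S$ is a vertex set or an edge set. It defines two graph parameters $\pi(G)$: the minimum and the maximum of $|S|$ subject to $(G,S)\models\psi$. As usual, $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. In the notation of [4], $p$-min-CMSO$[\psi]$ asks whether the minimum is at most $k$, and $p$-max-CMSO$[\psi]$ asks whether the maximum is at least $k$.

We call $\psi$ *verifiable* if deciding $(G,S)\models\psi$ is in $\mathsf{NP}$. A parameter is *minor-monotone* if taking minors never increases it.

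**Strip-bounded problems.** A problem is *strip-bounded* on a class $\mathcal G$ if there are constants $c,C$ such that all instances $(G,k)$ in which $G\in\mathcal G$ has a $c\times C(k+1)$ grid minor have the same answer.

**Our results.** The first theorem concerns monotone parameters.

**Theorem 1.1.** *Let $\Pi$ be a $p$-min/max-CMSO$[\psi]$ problem whose parameter $\pi$ is minor-monotone and, for some $c$, unbounded on the grids of height $c$. For every $\varepsilon>0$, on every proper minor-closed class, $\Pi$ has a Turing kernel of size $O(k^{1+\varepsilon})$.*

It is a special case of the next theorem, which does not assume monotonicity.

**Theorem 1.2.** *Let $\mathcal G$ be a class excluding some minor, and let $\Pi$ be a $p$-min/max-CMSO$[\psi]$ problem that is strip-bounded on $\mathcal G$. For every $\varepsilon>0$, $\Pi$ has a Turing kernel of size $O(k^{1+\varepsilon})$ on $\mathcal G$.*

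In both theorems the oracle solves a weighted version of $\Pi$, which is in $\mathsf{NP}$ when $\psi$ is verifiable. If $\Pi$ is also $\mathsf{NP}$-hard on the class, the queries can therefore be turned into instances of $\Pi$ itself, of size $k^{O(1)}$.

The main work is in the following theorem. A vertex set $X$ is *$a$-connected in $G$* if any two subsets of $X$ of equal size $j\le a$ are joined by $j$ vertex-disjoint paths. The subsets may intersect, and one-vertex paths are allowed.

**Theorem 1.3.** *For all $h,c$ and $0<\varepsilon<1$ there are $\theta$ and $\delta>0$ such that every $K_h$-minor-free graph with a $\theta$-connected set of size $N$ has a $c\times\lfloor\delta N^{1-\varepsilon}\rfloor$ grid minor.*

It is essential that $\theta$ does not depend on $N$. Geelen and Joeris [14] described the minors forced by large $\theta$-connected sets, but their result is qualitative.

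With Proposition 2.2 below, Theorem 1.3 shows that minor-free graphs with no $c\times\ell$ grid minor have tree decompositions of constant adhesion and width $O(\ell^{1+\varepsilon})$. The closest earlier bound that we know is width $O(\ell^{22})$ for $c=1$ [18].

Finally, the hypothesis on grids in Theorem 1.1 is needed.

**Theorem 1.4.** *There is a verifiable $\psi$ whose maximum is minor-monotone and unbounded on planar graphs, such that $p$-max-CMSO$[\psi]$ on planar graphs has no polynomial Turing kernel with an oracle in $\mathsf{NP}$, unless $\mathsf P=\mathsf{NP}$.*

Our results are confined to classes excluding a minor, and we do not remove the $\varepsilon$. As in [4], each algorithm contains hard-wired finite data.

The plan of querying the bags of a decomposition comes from [17, 18]. To prove Theorem 1.3, we first find linearly many small, well-connected subgraphs that can be removed without harming the connectivity of the rest. We then join them into a tree whose edges are bundles of disjoint paths, and walk around this tree. Such trees, and the walk, are modelled on the tree-of-sets systems of Chekuri and Chuzhoy [5]. Their construction needs treewidth growing with the number of nodes. The key step here, Lemma 4.6, obtains almost linearly many nodes from constant connectivity.

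Section 2 collects definitions and known results. Section 3 derives Theorems 1.1 and 1.2 from Theorem 1.3, which is proved in Section 4. Section 5 gives applications and proves Theorem 1.4.

## 2 Definitions and Notations

### 2.1 Preliminaries

A *separation* of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *sides* are $A$ and $B$, and its *order* is $|A\cap B|$. By Menger's theorem, $X$ is $a$-connected exactly when every separation of order $j<a$ has a side with at most $j$ vertices of $X$. A set $Y$ is *linked to* $W$ if there are $|Y|$ disjoint paths from $Y$ to $W$.

A *division* of $G$ is a family of edge-disjoint subgraphs, called *pieces*, whose union is $G$. Each piece $P$ has a *boundary* $\partial P\subseteq V(P)$ containing all the vertices that it shares with other pieces. Its remaining vertices form its *interior*.

### 2.2 Boundaried structures

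We use the boundaried structures $\alpha=(H,S)$ of [4], with labels from $\{1,\dots,\theta\}$. The gluing $\alpha\oplus\gamma$ identifies equally labelled vertices and takes the union of the two sets.

The *trace* of $\alpha$ is its restriction to the labelled boundary. We write $\|\alpha\|$ for the number of elements of $S$ outside the trace. Put $\alpha\succeq\beta$ if the two traces agree and
$$\beta\oplus\gamma\models\psi\ \Longrightarrow\ \alpha\oplus\gamma\models\psi\qquad\text{for all }\gamma .$$

Call $\alpha$ and $\beta$ *equivalent* if $\alpha\succeq\beta\succeq\alpha$. By the variant of Courcelle's theorem in [4, Section 3], there are finitely many equivalence classes. Fix a set $\mathcal R_\theta$ of representatives. Since gluing is symmetric, it suffices to test $\alpha\succeq\beta$ on the structures $\gamma\in\mathcal R_\theta$.

### 2.3 Results from the literature

**Proposition 2.1** ([13] for (a); [2, 12] for (b)). *Fix $h$.*

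*(a) There is an integer $d\ge1$ such that every $K_h$-minor-free graph $G$ has at most $d|V(G)|$ edges and, for every nonempty $Z\subseteq V(G)$, the components of $G-Z$ have at most $d|Z|$ distinct neighbourhoods.*

*(b) For every $\eta>0$ there is $r$ such that every $K_h$-minor-free graph $G$ has a division into pieces of at most $r$ vertices with $\sum_P|\partial P|\le\eta|V(G)|$.*

We keep this meaning of $d$ throughout. Contracting subgraphs and counting edges gives the following consequence.

> **(1)** Among disjoint connected subgraphs of $G-Z$, at most $|Z|$ have more than $2d$ neighbours in $Z$.

**Proposition 2.2** ([8]). *For fixed $\theta$, one can compute in polynomial time a tree decomposition of a connected graph in which adjacent bags share at most $\theta$ vertices and every bag is $\theta$-connected in the graph.*

**Proposition 2.3** ([16], see also [6]). *Let $T$ be an independent set of terminals, no two of which are separated by fewer than $a$ non-terminals. For every edge between two non-terminals, either its deletion or its contraction preserves this property.*

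**Proposition 2.4** ([11]). *Suppose that, for every partition of the vertices of a hypergraph into $q$ classes, at least $\lambda(q-1)$ hyperedges meet two or more classes. Then one can select hyperedges, and shrink each to two of its vertices, so as to obtain $\lambda$ edge-disjoint spanning trees.*

**Proposition 2.5** ([20]). *For every $m$ there is $b$ with the following property. Let $Y$ be $b$-connected in $G$, let $|Y|\ge b$, and let $Z\subseteq Y$ with $1\le|Z|\le m$. Then $G$ has a model of the $m\times m$ grid in which the vertices of $Z$ lie in distinct branch sets of the first row.*

The hypothesis in [20] is a tangle of large order in which no separation of order less than $|Z|$ has $Z$ in its small side. The set $Y$ supplies such a tangle, of order $\lfloor b/3\rfloor$: in a separation of order $j$, the small side is the one with at most $j$ vertices of $Y$.

## 3 Derivation of our results

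### 3.1 Tables

Let opt stand for min or max, according to the problem. The *table* of a boundaried graph $H$ is
$$f_H(\rho)=\operatorname{opt}\{\|(H,S)\| : (H,S)\succeq\rho\},\qquad \rho\in\mathcal R_\theta .$$

Suppose that $H$ is the union of induced subgraphs $H_0,H_1,\dots,H_m$, where $H_0$ contains the boundary of $H$. Suppose also that each $H_i$ with $i\ge1$ is a boundaried graph that meets the others only in its boundary $B_i\subseteq V(H_0)$.

A *choice* consists of a set $S_0$ in $H_0$ and structures $\rho_1,\dots,\rho_m\in\mathcal R_\theta$. We require that $f_{H_i}(\rho_i)$ is finite and that the trace of $\rho_i$ agrees with $(H_0,S_0)$ on $B_i$. The *outcome* of the choice is obtained from $(H_0,S_0)$ by attaching each $\rho_i$ along $B_i$.

**Lemma 3.1.** *$f_H(\rho)$ is the optimum of $\|(H_0,S_0)\|+\sum_{i\ge1}f_{H_i}(\rho_i)$ over the choices whose outcome is $\succeq\rho$.*

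*Proof.* Suppose that $(H,S)\succeq\rho$. Replace its restrictions to $H_1,\dots,H_m$, one at a time, by their representatives. This gives a choice whose outcome is equivalent to $(H,S)$ and whose value is at least as good as $\|(H,S)\|$.

Conversely, take a choice with outcome $\succeq\rho$. Replace each $\rho_i$ in turn by an optimal $(H_i,S_i)\succeq\rho_i$. Each replacement preserves the truth of $\psi$ in every gluing. We obtain $(H,S)\succeq\rho$ with $\|(H,S)\|$ equal to the value of the choice. ∎

Our oracle receives $H_0$ with its boundary, the sets $B_i$, their tables, a structure $\rho$ and a threshold. It decides whether some choice with outcome $\succeq\rho$ meets the threshold.

If $\psi$ is verifiable, this problem is in $\mathsf{NP}$. One guesses the choice, together with a certificate of $\psi$ for the outcome glued to each $\gamma\in\mathcal R_\theta$ with $\rho\oplus\gamma\models\psi$.

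### 3.2 The meta-algorithm

*Proof of Theorem 1.2.* Let $\mathcal G$ exclude $K_h$, and let $c,C$ witness strip-boundedness. By Theorem 1.3 there are a constant $\theta$ and a bound $w=O(k^{1+\varepsilon/2})$ such that a $\theta$-connected set of more than $w$ vertices forces a $c\times C(k+1)$ grid minor.

Apply Proposition 2.2 to each component of $G$. If some bag has more than $w$ vertices, return the answer prescribed by strip-boundedness. Otherwise join the decompositions below an empty root bag.

For a node $t$, let $G_t$ be the graph induced by the bags in its subtree. Its boundary $B_t$ is the intersection of the bag of $t$ with the parent bag. We may assume, for every non-root $t$, that $G_t-B_t$ is connected and has neighbourhood $B_t$. This is arranged top-down, by making one copy of the subtree for each component of $G_t-B_t$ and restricting its bags to that component and its neighbours.

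We compute the tables of the graphs $G_t$ bottom-up by Lemma 3.1, replacing finite values above $k+1$ by $k+1$. This truncation is compatible with sums and optima.

At a node $t$, first combine the children that have the same boundary $B$, two at a time, with $H_0=G[B]$. These queries have $O(\log k)$ bits. By Proposition 2.1(a), only $O(w)$ distinct boundaries occur. Then apply the lemma with $H_0$ induced by the bag of $t$. This graph has $O(w)$ edges, so each query has $O(w\log k)=O(k^{1+\varepsilon})$ bits.

At the root, take the optimum of $f_G(\rho)$ over the representatives $\rho$ with empty boundary that satisfy $\psi$. This is $\pi(G)$, truncated at $k+1$, and it decides the instance. ∎

### 3.3 Derivation of Theorem 1.1

It suffices to prove the next lemma. By monotonicity, it implies that $\pi(G)>k$ whenever $G$ has a $c\times C(k+1)$ grid minor, for a suitable $C$.

**Lemma 3.2.** *Under the hypotheses of Theorem 1.1, the value of $\pi$ on the $c\times\ell$ grid is $\Omega(\ell)$.*

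*Proof.* Let $q=|\mathcal R_c|$, and let $S$ satisfy $\psi$ in the $c\times\ell$ grid. Let $\alpha_i$ be the structure induced by the first $i$ columns, with column $i$ as its boundary. Call column $i$ *used* if $\alpha_i$ contains an element of $S$ that is not in $\alpha_{i-1}$. Each column adds at most $2c$ elements.

If $\alpha_i$ and $\alpha_j$ are equivalent and $i<j$, then columns $i+1,\dots,j$, with their part of $S$, can be repeated any number of times without falsifying $\psi$.

For a maximum, choose $\ell$ and $S$ with $|S|>2cq$. There are used columns $i<j$ with $\alpha_i$ equivalent to $\alpha_j$. Each repetition adds $j-i$ columns and at least one element. This gives linear growth along an arithmetic progression of lengths, and monotonicity extends it to all large lengths.

For a minimum, suppose that $\ell\ge(q+2)(|S|+1)$. Then $q+1$ consecutive columns are unused, so we can lengthen the grid indefinitely without adding elements. By monotonicity, $\pi\le|S|$ on all grids of height $c$, a contradiction. Hence $|S|>\ell/(q+2)-1$. ∎

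## 4 Combinatorial results

This section proves Theorem 1.3.

### 4.1 Two preparatory lemmas

**Lemma 4.1.** *There is a non-decreasing function $g$, with $g(j)\ge j$, such that the following holds for all $\theta$ and $N$. Every graph with a $\theta$-connected set of size $N$ has a minor $G$ with a $\theta$-connected set $X$ of size $N$ satisfying:*

> **(∗)** *Every separation of $G$ of order $j<\theta$ has a side with at most $j$ vertices of $X$ and at most $g(j)$ vertices in all.*

*Proof.* Consider graphs with at most $2j$ labelled roots. The *profile* of such a graph records which sets of pairs of roots can be joined by disjoint paths. The two entries of a pair may be equal.

There are finitely many profiles. These graphs are well-quasi-ordered by rooted minors [21], so each profile has finitely many minimal members. Let $g(j)$ bound their numbers of vertices.

Choose a minor $G$ with a $\theta$-connected set $X$ of size $N$ and with as few vertices as possible. Let $(A,B)$ have order $j<\theta$, with $|A\cap X|\le j$. Root $G[A]$ at $(A\cap B)\cup(A\cap X)$.

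Disjoint paths with ends in $X$ meet $G[A]$ in disjoint paths between roots. Hence $X$ stays $\theta$-connected when $G[A]$ is replaced by a rooted minor with the same profile. Minimality gives $|A|\le g(j)$. ∎

**Lemma 4.2.** *For all $h$, $a\ge1$ and $\eta>0$ there is $r=r(a,\eta)$ such that every $K_h$-minor-free graph $G$ has a division into connected pieces of at most $r$ vertices, in which $\sum_P|\partial P|\le\eta|V(G)|$ and each $\partial P$ is $a$-connected in $P$.*

*Proof.* Start with Proposition 2.1(b), applied with $\eta/8^a$.

Suppose that a piece $P$ has a separation of order $j<a$ with more than $j$ boundary vertices in each side. Split $P$ along it and add the separator to both boundaries. If $x=|\partial P|$, the new boundary sizes satisfy $x_1,x_2\le x-1$ and $x_1+x_2\le x+2a$. In particular, repeated splitting terminates.

Put $\varphi(x)=2^x-1$ for $x\le3a$, and $\varphi(x)=8^a(x-2a)$ for $x>3a$. Then $x\le\varphi(x)\le8^ax$. Also $\varphi(x_1)+\varphi(x_2)\le\varphi(x)$, as one checks according to whether both, one or neither of $x_1,x_2$ exceeds $3a$. So the total boundary grows by a factor of at most $8^a$.

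At the end, the boundary of each piece lies in one of its components. Split the pieces into their components. ∎

### 4.2 Routers

Fix $h$ and an integer $\kappa\ge6d$, and define
$$s=g(\kappa+2d),\qquad r=r\bigl(\kappa,\tfrac1{4s}\bigr),\qquad a=\kappa+r,\qquad \theta=2a .\tag{2}$$

In this subsection and the next, $G$ is a $K_h$-minor-free graph on $n$ vertices that satisfies (∗). The size of $X$ is large in terms of $h$ and $\kappa$, and constants hidden in $\Omega(\cdot)$ depend only on $h$ and $\kappa$. Fix a set $W\subseteq X$ of size $\kappa+2d$.

A *router* is a connected subgraph $Q$ together with a matching of $\kappa$ edges leaving it. The ends of the matching in $Q$, called *gates*, must form a $\kappa$-connected set in $Q$. The other ends are called *ports*.

**Lemma 4.3.** *There are $\Omega(n)$ vertex-disjoint routers $Q$, each with at most $r$ vertices and disjoint from $W$, such that the ports of $Q$ are linked to $W$ in $G-V(Q)$.*

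*Proof.* Put $\Lambda=72d^2s+24dr^2$. The degrees of $G$ sum to at most $2dn$. Hence, for some $\Delta=\Lambda^i$ with $0\le i<8dr$, the degrees lying in $(\Delta,\Lambda\Delta]$ sum to at most $n/(4r)$. Let $Z$ consist of $W$ and the vertices of degree above $\Lambda\Delta$. As $n$ is large,
$$|Z|\le 3dn/(\Lambda\Delta).$$

Apply Lemma 4.2 to $G-Z$ with parameters $\kappa$ and $1/(4s)$. Call a piece *large* if it has more than $s$ vertices, and *small* otherwise.

The small pieces with nonempty boundary cover at most $n/4$ vertices. The other small pieces are components of $G-Z$. By (1), at most $|Z|$ of them have more than $2d$ neighbours.

The remaining small pieces fall into at most $d|Z|$ classes according to their neighbourhoods. A class covers at most $4s$ vertices. Otherwise it could be split into two groups of more than $s$ vertices each, separated by at most $2d$ vertices, contrary to (∗).

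Thus at most $n/4+6ds|Z|\le n/2$ vertices lie in no large piece, and there are at least $n/(2r)$ large pieces. Pieces are edge-disjoint, so at most $n/(4r)$ large pieces contain a vertex of degree above $\Delta$ in $G$. Each of the others meets at most $r\Delta$ large pieces, itself included.

We can therefore select at least $n/(4r^2\Delta)\ge2|Z|$ disjoint large pieces. By (1), at least half of them have at most $2d$ neighbours in $Z$. Let $Q$ be one of these.

There are $\kappa+2d$ disjoint paths from $V(Q)$ to $W$. Indeed, a separation of smaller order between the two sets would violate (∗), because $|V(Q)|>s$ and $W\subseteq X$. Shorten the paths so that only their first vertices are in $Q$.

At most $2d$ of the paths have their second vertex in $Z$. All the others start in $\partial Q$. The first edges of $\kappa$ of these make $Q$ a router. ∎

The paths of one router may run through other routers. We now avoid this.

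**Lemma 4.4.** *There is a family of $\Omega(n)$ vertex-disjoint routers such that, after all of them are deleted, the ports of each are still linked to $W$.*

*Proof.* Put $y=g(2a)$. Apply Lemma 4.2 to $G$ with parameters $a$ and $\eta$, where $\eta$ is chosen below.

Call a vertex of a piece $P$ *exposed* if it lies in $\partial P$, or in $N_P(C)$ for a connected set $C\subseteq V(P)$ that meets $\partial P$ and satisfies $|C|\le y$ and $|N_P(C)|\le a$.

A given vertex of $P$ belongs to at most $2^{y+a}$ such sets $C$. To see this, grow $C$ from that vertex, deciding for one neighbour at a time whether it is in $C$ or in $N_P(C)$; this count is from [10]. Hence at most $(1+a2^{y+a})\eta n$ vertices are exposed.

Choose the constant $\eta$ so that at least half of the routers of Lemma 4.3 have no exposed vertex. Each of these lies in the interior of one piece. Keep at most one router per piece, and none in a piece whose interior meets $W$. Pieces have bounded size, so $\Omega(n)$ routers remain.

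*Claim. If $Q$ is the router kept in $P$, then $\partial P$ is $\kappa$-connected in $P-V(Q)$.*

Suppose that $(A,B)$ is a separation of $P-V(Q)$ of order $j<\kappa$ with more than $j$ boundary vertices in each side. Adding $V(Q)$ to both sides gives a separation of $P$ of order less than $a$. So one side, say $A$, has fewer than $a$ boundary vertices.

Then $A\cup V(Q)$ is a side of a separation of $G$ with separator $(A\cap B)\cup V(Q)\cup(A\cap\partial P)$. Its order is less than $2a$. Its other side contains all vertices outside $P$, and there are more than $y$ of them. By (∗), $|A|\le y$.

Let $A'$ be the union of the components of $P[A\setminus B]$ that meet $\partial P$. All their neighbours in $P$ are exposed, so none lies in $Q$. Hence $(A'\cup(A\cap B),\,V(P)\setminus A')$ is a separation of $P$ of order $j$ with more than $j$ boundary vertices in each side. This contradiction proves the claim.

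Now fix a kept router $Q_0$. Starting from $G-V(Q_0)$, delete the other kept routers one at a time. Suppose that deleting a router $Q$, in the piece $P$, is the first step that destroys the linkage for $Q_0$. The resulting graph has a separation $(A,B)$ of order less than $\kappa$, with the ports of $Q_0$ in one side and $W$ in the other.

By the claim, one side, say $A$, has at most $|A\cap B\cap V(P)|$ vertices of $\partial P$. Remove the interior of $P$ from $A$, and add all of $V(P)$ to $B$. This gives a separation, of no larger order, of the graph as it was before $Q$ was deleted. The interior of $P$ contains no port of $Q_0$ and no vertex of $W$, so these two sets are still separated. This is a contradiction. ∎

### 4.3 A network of routers

A *link* is a path between gates of two different routers that is internally disjoint from all routers. A *network* consists of disjoint routers and pairwise vertex-disjoint links.

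We view a network as a multigraph $\Gamma$ whose vertices are the routers and whose edges are the links. It has maximum degree at most $\kappa$, and its underlying simple graph is a minor of $G$. The next proof follows the Steiner tree packing argument of [1].

**Lemma 4.5.** *If $\kappa=6d\lambda$ for an integer $\lambda\ge1$, then $G$ contains a $\lambda$-edge-connected network with $\Omega(n)$ routers.*

*Proof.* Contract each router of Lemma 4.4 to a terminal, keeping only its $\kappa$ matching edges. The terminals form an independent set.

The paths of any two terminals to $W$ have at least $\kappa-2d\ge2\kappa/3$ common ends. A non-terminal lies on at most one path of each terminal. So fewer than $\kappa/3$ non-terminals cannot separate two terminals.

Apply Proposition 2.3 until the graph is bipartite. Regard each non-terminal as the hyperedge formed by its neighbours.

Consider a partition of the terminals into $q\ge2$ classes, and let $\Phi$ be the set of hyperedges meeting two or more classes. Deleting $\Phi$ leaves $m\ge q$ components that contain terminals. Each has at least $\kappa/3$ neighbours in $\Phi$. Contracting these components gives
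$$m\kappa/3\le d(m+|\Phi|),$$
and so $|\Phi|\ge(2\lambda-1)m\ge\lambda q$.

Proposition 2.4 now yields $\lambda$ edge-disjoint spanning trees on the terminals. Distinct edges of these trees come from distinct non-terminals, which correspond to disjoint connected subgraphs of $G$. Each gate has only one matching edge, so the tree edges are realized by disjoint links. ∎

### 4.4 Growing a tree

A *$b$-forest* of a multigraph $\Gamma$ consists of:

- a partition of $V(\Gamma)$ into *nodes*, each of which is a single vertex or induces a $b$-edge-connected subgraph;
- a forest on the nodes;
- for each edge $uv$ of the forest, a *bundle* of $b$ edges of $\Gamma$ between $u$ and $v$.

Merging the nodes of a subtree into one node gives a $b$-forest again.

**Lemma 4.6.** *For integers $K\ge2$ and $b\ge1$, put*
$$D=3+288d^2K,\qquad \sigma=bD^2,\qquad \lambda=48dK\sigma,\qquad \kappa=6d\lambda .$$
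*Let $\Gamma$ be a $\lambda$-edge-connected $K_h$-minor-free multigraph with $M$ vertices and maximum degree at most $\kappa$. Then $\Gamma$ has a $b$-forest that is a single tree, of maximum degree at most $D$, with at least $M^{1-4/K}$ nodes.*

*Proof.* Begin with singleton nodes and no forest edges. We join two trees at a time.

Call an edge of $\Gamma$ *live* if its ends lie in different trees. Let $e(u)$ be the number of live edges at the node $u$, and let $\deg(u)$ be its degree in the forest. We maintain
$$\deg(u)+e(u)/\sigma\le 3+\kappa/\sigma=D ,\tag{3}$$
which holds initially.

Suppose that there are $m\ge2$ trees, $\nu$ nodes and $E$ live edges. Edge-connectivity gives $E\ge\lambda m/2$.

*Cutting the forest.* Root each tree and process it bottom-up. The *remainder* of a node consists of that node and the remainders of its unmarked children. Mark the node if it is a root, if its remainder has more than $\nu/(Km)$ nodes, or if its remainder is incident with more than $\kappa$ live edges.

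The remainders of marked nodes are disjoint, so at most $m+Km+2E/\kappa$ nodes are marked. Close the marked set under lowest common ancestors. This at most doubles it, and the resulting set $U$ satisfies
$$|U|\le2(K+1)m+4E/\kappa\le12KE/\lambda .$$

Call the components of the forest minus $U$ *twigs*. A twig has at most $\nu/(Km)$ nodes, at most $\kappa$ live edges and at most two neighbours in the forest.

The *group* of a node $u\in U$ consists of its *centre* $u$ and the twigs whose top node is a child of $u$. By (3), a group has at most $D$ twigs. The groups partition $V(\Gamma)$ into connected sets.

*Finding a bundle.* Contracting the groups gives a minor of $\Gamma$, so at most $d|U|$ pairs of groups are adjacent. Some pair is therefore joined by at least $\lambda/(12dK)=4\sigma$ live edges.

Each end of such an edge lies in a centre or in a twig. This gives four types of edges, and some type contains at least $\sigma$ of them. At least $\sigma/D^2=b$ edges of that type join the same two objects, each of which is a centre or a twig.

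Merge each of these objects that is a twig into a single node. Then join the two nodes by a forest edge, with the $b$ edges as its bundle.

*The invariant.* A merged twig has degree at most $3$ and at most $\kappa$ live edges. A centre that gains a forest edge loses at least $\sigma$ live edges, because all edges between the two trees cease to be live. No other degree increases. So (3) is preserved.

*The loss.* The step leaves at least $\nu\,(1-2/(Km))$ nodes. Since $1-x\ge e^{-2x}$ for $0\le x\le1/2$, the final number of nodes is at least
$$M\prod_{m=2}^{M}\Bigl(1-\frac2{Km}\Bigr)\ge M\exp\Bigl(-\frac4K\sum_{m=2}^M\frac1m\Bigr)\ge M^{1-4/K}. \qquad ∎$$

### 4.5 Walking around the tree

**Lemma 4.7.** *For all $c$ and $D$ there is $b$ with the following property. Suppose that a network in $G$, with $\kappa\ge b$, has a $b$-forest that is a single tree with $\nu\ge2$ nodes and maximum degree at most $D$. Then $G$ has a $c\times\nu$ grid minor.*

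*Proof.* Put $z=D^2(2c)^2$, and take $b\ge z$ from Proposition 2.5 with $m=Dz$. For a node $u$, let $G_u$ be the union of its routers and of the links between them. Let $Y_u$ be the set of gates in $G_u$ at which the links of bundles end.

We first show that $Y_u$ is $b$-connected in $G_u$. Take $Y',Y''\subseteq Y_u$ of equal size $j\le b$. By edge-connectivity, $\Gamma[u]$ has $j$ edge-disjoint paths from the routers containing $Y'$ to those containing $Y''$, counted with multiplicity.

In each router, consider the gates of $Y'$ and of entering links, and the gates of $Y''$ and of leaving links. These two sets have equal size, at most $j\le\kappa$. Join them by disjoint paths inside the router. Together with the links used, these paths contain $j$ disjoint paths from $Y'$ to $Y''$.

*Thinning the bundles.* Keep $z$ links of each bundle. By Proposition 2.5, each $G_u$ has a model of the $Dz\times Dz$ grid in which the kept links end in distinct branch sets of the first row.

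Process the nodes in any order. At $u$, scan the first row from the left until a $1/D$ fraction of the current links of some bundle has been seen. Keep those links and discard the rest of that bundle. Continue with the other bundles, counting afresh.

There are at most $D$ bundles at $u$, so each retains a $1/D$ fraction, and they now occupy disjoint intervals of the row. Every bundle is thinned twice and keeps $(2c)^2$ links. By the Erdős–Szekeres theorem, we can keep $2c$ of them that appear in the same order, or in opposite orders, at the two ends.

At either end, give these links the *depths* $1,\dots,c,c,\dots,1$ from left to right. Both ends agree on the depths and on the partition of the bundle into two halves.

*Routing in a node.* For consecutive bundles at $u$, join the right half of the first to the left half of the second by $c$ nested paths of the grid. Each path goes down a column, along one of the rows $1,\dots,c$, and up a column. In the same way, join the left half of the leftmost bundle to the right half of the rightmost bundle, using rows $c+1,\dots,2c$.

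Call each such family a *nest*. All these paths are disjoint, and each joins two links of equal depth. Within a nest, paths of consecutive depths are adjacent in the grid.

The nests and half-bundles follow a closed walk that traverses every edge of the tree twice. This follows by induction on $\nu$: the nest at a leaf simply connects the two halves of its bundle. Hence the paths and links of each depth form one cycle, and the $c$ cycles pass through all $2(\nu-1)\ge\nu$ nests in the same cyclic order.

Contract each path of each nest together with the link that follows it. The result contains the $c\times\nu$ grid. ∎

**Final step.**

*Proof of Theorem 1.3.* Put $K=\lceil4/\varepsilon\rceil$ and define $D$ as in Lemma 4.6. Note that $D$ does not depend on $b$. Take $b$ from Lemma 4.7, then $\lambda$ and $\kappa$ from Lemma 4.6, and finally $\theta$ from (2).

Let $N$ be large, and pass to the minor given by Lemma 4.1. It has at least $N$ vertices. Lemma 4.5 gives a $\lambda$-edge-connected network with $M=\Omega(N)$ routers. Lemmas 4.6 and 4.7 then give a grid minor of height $c$ and length at least $M^{1-\varepsilon}$. Small values of $N$ are covered by decreasing $\delta$. ∎

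## 5 Implications of our results

### 5.1 Large subgraphs and minors

**Corollary 5.1.** *For every $\varepsilon>0$, each of the following problems has a Turing kernel of size $O(k^{1+\varepsilon})$, with an oracle in $\mathsf{NP}$, on every proper minor-closed class.*

1. *$p$-Longest Path, $p$-Longest Cycle and $p$-Longest Closed Trail.*
2. *Finding a connected subgraph with at least $k$ edges and maximum degree at most $\Delta$, for fixed $\Delta\ge2$.*
3. *$p$-Largest Bond: finding an inclusion-minimal nonempty edge cut with at least $k$ edges.*
4. *Finding a subdivision of $H$ with at least $k$ vertices, for a fixed planar graph $H$ with at least one edge and maximum degree at most three.*
5. *Finding a minor with at least $k$ vertices that belongs to $\mathcal F$. Here $\mathcal F$ is any CMSO-definable class in $\mathsf{NP}$ that contains infinitely many minors of grids of one fixed height. Examples are the ladders, fans, wheels, prisms and graphs $K_{2,t}$.*

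*Proof.* All these problems are defined by verifiable formulas. In item 5, the formula quantifies over a minor model, and $S$ contains one vertex from each branch set. The resulting parameter satisfies the hypotheses of Theorem 1.1.

For the other items we check strip-boundedness. A $2\times\ell$ grid minor, with $\ell\ge2$, gives a cycle of length at least $2\ell$. This settles items 1 and 2. Its two rows extend to a partition of a component into two connected sets, with at least $\ell$ edges between them. This settles item 3.

For item 4, draw a subdivision of $H$ in a fixed grid so that it uses a horizontal edge, and stretch that edge by inserting $k$ columns. We obtain a subdivision with at least $k$ vertices in a grid of fixed height and length $O(k)$. A minor of maximum degree three is also a topological minor. ∎

Theorem 1.2 also covers every $p$-min/max-CMSO problem in which all YES-instances, or all NO-instances, have $O(k)$ vertices whose deletion leaves bounded treewidth. Indeed, a sufficiently long grid of height $c$ contains more disjoint $c\times c$ grids than such a set can meet. Such treewidth modulators underlie the kernels of [9, 19].

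### 5.2 A monotone problem with no polynomial Turing kernel

*Proof of Theorem 1.4.* For $k\ge1$ put $t=2^{2^k}$. For $x\in\{0,1\}^{t/2-1}$, build a planar graph $G_x$ from the $t\times t$ grid. Attach two leaves to the top left corner and, for each $i$, one leaf to the top vertex of column $2i+1+x_i$.

The isomorphism type of $G_x$ determines $x$. For fixed $k$, all these graphs have the same number of vertices and the same number of edges.

Fix a nondeterministic polynomial-time one-tape machine for SAT that reads a self-delimiting formula and ignores any padding after it. Let $\mathcal H_k$ consist of the graphs $G_x$ for which the machine accepts $x$ within $t/2-1$ steps. Let $\pi(G)$ be the largest $k$ such that $G$ has a minor in $\mathcal H_k$, or $0$ if there is none. This parameter is minor-monotone and unbounded on planar graphs.

The formula $\psi$ says that $S$ is empty, or that there is a model of some $G_x\in\mathcal H_k$ in which $S$ represents the first $k$ vertices of the top row. Square grids with their rows and columns are definable in monadic second order logic. The remaining conditions say that the grid has labellings obeying local rules:

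- a binary counter in the first $j$ columns, incremented once per row, certifies $t=2^j$;
- a diagonal transfers $j$ from the columns to the rows;
- a second counter, in the columns marked by $S$, certifies $j=2^k$;
- a computation table certifies acceptance.

The model and the labellings form a polynomial certificate, so $\psi$ is verifiable.

Given a SAT formula of length $n$, take the least $k$ for which $t/2-1$ is at least both $n$ and the running time of the machine. Pad the formula to a word $x$. Then $t=n^{O(1)}$ and $k=O(\log\log n)$.

By counting vertices and edges, $\pi(G_x)\ge k$ holds exactly when $G_x\in\mathcal H_k$, that is, exactly when the formula is satisfiable. A polynomial Turing kernel would decide this with $\mathsf{NP}$ queries of $(\log\log n)^{O(1)}$ bits. Exhaustive search answers each of them in time polynomial in $n$, so $\mathsf P=\mathsf{NP}$. ∎

## 6 Open Problems and Further Directions

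**Linear size.** Does Theorem 1.3 hold with length $\Omega(N)$? Only Lemma 4.6 loses more than a constant factor. A positive answer would give queries on $O(k)$ vertices.

**Further extensions.** In general graphs, does a $\theta$-connected set of size $N$ force a $c\times N^{\gamma}$ grid or $K_{c,N^\gamma}$ as a minor, where $\theta$ and $\gamma>0$ depend only on $c$? Section 3 would then give polynomial Turing kernels on all graphs for the CMSO problems that are settled by each of these two minors. It would also be of interest to have a version of Theorem 1.1 for parameters that are monotone only under contractions.

## References

1. A. Aazami, J. Cheriyan, K. R. Jampani. Approximation algorithms and hardness results for packing element-disjoint Steiner trees in planar graphs. *Algorithmica*, 2012.
2. N. Alon, P. Seymour, R. Thomas. A separator theorem for nonplanar graphs. *J. Amer. Math. Soc.*, 1990.
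3. H. L. Bodlaender, R. G. Downey, M. R. Fellows, D. Hermelin. On problems without polynomial kernels. *J. Comput. Syst. Sci.*, 2009.
4. H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. M. Thilikos. (Meta) Kernelization. FOCS 2009; *J. ACM*, 2016.
5. C. Chekuri, J. Chuzhoy. Polynomial bounds for the grid-minor theorem. *J. ACM*, 2016.
6. C. Chekuri, N. Korula. A graph reduction step preserving element-connectivity and packing Steiner trees and forests. *SIAM J. Discrete Math.*, 2014.
7. G. Chen, X. Yu, W. Zang. The circumference of a graph with no $K_{3,t}$-minor, II. *J. Combin. Theory Ser. B*, 2012.
8. M. Cygan, P. Komosa, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh, M. Wahlström. Randomized contractions meet lean decompositions. *ACM Trans. Algorithms*, 2021.
9. F. V. Fomin, D. Lokshtanov, S. Saurabh, D. M. Thilikos. Bidimensionality and kernels. *SIAM J. Comput.*, 2020.
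10. F. V. Fomin, Y. Villanger. Treewidth computation and extremal combinatorics. *Combinatorica*, 2012.
11. A. Frank, T. Király, M. Kriesell. On decomposing a hypergraph into $k$ connected sub-hypergraphs. *Discrete Appl. Math.*, 2003.
12. G. N. Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. *SIAM J. Comput.*, 1987.
13. J. Gajarský et al. Kernelization using structural parameters on sparse graph classes. *J. Comput. Syst. Sci.*, 2017.
14. J. Geelen, B. Joeris. A generalization of the Grid Theorem. arXiv:1609.09098.
15. D. Hermelin, S. Kratsch, K. Sołtys, M. Wahlström, X. Wu. Hierarchies of inefficient kernelizability. arXiv:1110.0976.
16. H. R. Hind, O. Oellermann. Menger-type results for three or more vertices. *Congr. Numer.*, 1996.
17. B. M. P. Jansen. Turing kernelization for finding long paths and cycles in restricted graph classes. *J. Comput. Syst. Sci.*, 2017; arXiv:1402.4718.
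18. B. M. P. Jansen, M. Pilipczuk, M. Wrochna. Turing kernelization for finding long paths in graph classes excluding a topological minor. *Algorithmica*, 2019; arXiv:1707.01797.
19. E. J. Kim et al. Linear kernels and single-exponential algorithms via protrusion decompositions. *ACM Trans. Algorithms*, 2016.
20. D. Marx, P. Seymour, P. Wollan. Rooted grid minors. *J. Combin. Theory Ser. B*, 2017.
21. N. Robertson, P. Seymour. Graph minors XXIII. Nash-Williams' immersion conjecture. *J. Combin. Theory Ser. B*, 2010.
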